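\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\def\DGra{\mathsf{DGra}}
\def\cSet{\mathsf{cSet}}
\def\Spc{\mathsf{Spc}}
\def\Cat{\mathsf{Cat}}
\def\Str{\mathsf{Str}}
\def\Sd{\mathsf{Sd}}
\def\Fun{\mathrm{Fun}}
\def\Map{\mathrm{Map}}
\def\id{\mathrm{id}}
\def\CC{\mathcal{C}}
\def\DD{\mathcal{D}}
\def\SS{\mathcal{S}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The stratified homotopy hypothesis for directed graphs]{The stratified discrete homotopy hypothesis for directed graphs}
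\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cubical nerve of a directed graph presents an $\infty$-category, whose mapping spaces we identify with nerves of digraphs of directed paths. Inverting the arrows that lie on directed cycles gives a stratified homotopy type, with one stratum for each strong component. We prove that this construction exhibits the $\infty$-category of stratified homotopy types as a localization of the category of directed graphs. Forgetting the strata recovers the theorem of Eldridge, Ivanov, Xu, Yau and Zhang. We also show that, through the same nerve, marked digraphs model all $\infty$-categories and unmarked digraphs model $(n,1)$-categories for every finite $n\geq 1$.
\end{abstract}

\maketitle

\tableofcontents

\section*{\bf Introduction}

Discrete homotopy theory assigns to a graph $G$ a sequence of groups $A_n(G)$ \cite{BKLW01,BBdLL06}. Carranza and Kapulkin \cite{CK24} identified them with the homotopy groups of the space $NG=|N_1G|$, where $N_1G$ is the cubical nerve. Their discrete homotopy hypothesis predicted that $N$ identifies the homotopy theory of graphs with that of spaces, and they proved this for $n$-types \cite{CK26}. Wille \cite{Wil26} realized arbitrary sequences of homotopy groups by graphs. The full hypothesis is nevertheless false: Ivanov and Xu \cite{IX26} showed that $S^2\vee S^2$ is not the nerve of a graph.

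Digraphs behave differently. Eldridge, Ivanov, Xu, Yau and Zhang \cite{EIXYZ26} extended the cubical nerve to them and proved that
\begin{equation}
N:\DGra\longrightarrow \Spc
\end{equation}
is a \emph{localization}, that is, it becomes an equivalence once the maps it sends to equivalences are inverted. The directions of the arrows are essential to their proof, but the space $NG$ forgets them. It does not even record which vertices can be reached from which. We ask what homotopy theory digraphs present when this information is kept.

By \cite{DKLS24}, the cubical set $N_1G$ presents an $\infty$-category $\CC G$. Its objects are the vertices of $G$, and its groupoid completion is $NG$. Let $\SS G$ be obtained from $\CC G$ by inverting only the arrows that lie on directed cycles. Every endomorphism in $\SS G$ is invertible. The $\infty$-categories with this property are called \emph{layered}, and they serve as stratified homotopy types \cite{BGH18,Hai18}. We denote their $\infty$-category by $\Str$. The strata of $\SS G$ are the nerves of the strong components of $G$, partially ordered by reachability. Our main theorem says that every stratified homotopy type, every map between two of them and every higher homotopy comes from digraphs.

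\begin{theorem*}[Th.~\ref{th:stratified}]
The functor $\SS:\DGra\to\Str$ is a localization. Thus, if $W_{\sf str}$ is the class of maps that it inverts, then
\begin{equation}
\DGra[W_{\sf str}^{-1}]\simeq \Str.
\end{equation}
\end{theorem*}

For example, the exit-path $\infty$-category of any conically stratified space \cite[Th.~A.6.4]{Lur17} is equivalent to $\SS G$ for some digraph $G$. The theorem of \cite{EIXYZ26} follows by groupoid completion, and it is not used in our proof.

Non-invertible endomorphisms can be obtained in two ways. One may specify which arrows are to be inverted, or one may invert nothing and truncate the mapping spaces. Write $\Cat$ for the $\infty$-category of small $\infty$-categories, and $\tau_n:\Cat\to\Cat_{\leq n}$ for the reflection onto those with $n$-truncated mapping spaces.

\begin{theorem*}[Th.~\ref{th:marked}, \ref{th:truncated}, \ref{th:realization}]
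The functor $(G,W)\mapsto \CC G[W^{-1}]$ from marked digraphs to $\Cat$ is a localization. For every $n\geq 0$ the functor $\tau_n\CC:\DGra\to\Cat_{\leq n}$ is a localization, and every object of $\Cat_{\leq n}$ is equivalent to $\CC G$ for some digraph $G$.
\end{theorem*}

The first assertion is an analogue of the theorem of Barwick and Kan on relative categories and relative posets \cite{BK12}. The others are a categorical form of the theorem of \cite{CK26}. We also prove that the homotopy groups of the mapping spaces of $\CC G$ are the cubical homotopy groups of digraphs of directed paths (Theorem \ref{th:mapping}). For a related description of path spaces of pre-cubical sets, see \cite{Zie20}.

Our results stop short of the strongest statement one could hope for. We do not know whether $\CC:\DGra\to\Cat$ is itself a localization (Remark \ref{rem:open}). We also do not determine which spaces are nerves of undirected graphs.

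The paper is organized as follows. In Section \ref{sec:category}, we define $\CC G$ and collect tools for computing it. In Section \ref{sec:mapping}, we compute its mapping spaces.

In Section \ref{sec:marked}, we treat marked digraphs. The main tool is a digraph version of the Grothendieck construction. Its use follows Thomason \cite{Tho79}, and we control its cubes by the in-closed covers of \cite{EIXYZ26}.

In Section \ref{sec:stratified}, we remove the markings and prove the main theorem. This requires creating directed cycles, which cannot be done by in-closed gluing, and cubes of large dimension may wind around the new cycles many times. We unwind them in a covering digraph, as in \cite{DIMZ24}, and then cut them into pieces by an edgewise subdivision.

In Section \ref{sec:truncated}, we prove the truncated statements. As in \cite{CK26}, the idea is to glue along regions so wide that cubes of small dimension cannot cross them.

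\section{\bf The \texorpdfstring{$\infty$}{infinity}-category of a digraph}
\label{sec:category}

In this section we recall how cubical sets present $\infty$-categories, and apply this to nerves of digraphs.

\subsection{Cubical sets and \texorpdfstring{$\infty$}{infinity}-categories}

As in \cite{EIXYZ26}, $\Box$ is the box category with both connections and $\cSet$ is its category of presheaves. The triangulation functor $T$ preserves colimits and satisfies $T\Box^k=(\Delta^1)^k$ and $T(X\otimes Y)\cong TX\times TY$. A cubical set is obtained from any cubical subset by attaching the missing non-degenerate cubes along their boundaries, in order of dimension.

\begin{theorem}[{\cite[Th.~6.1]{DKLS24}}]
\label{th:DKLS}
There is a model structure on $\cSet$, with the monomorphisms as cofibrations, for which $T$ is a left Quillen equivalence to the Joyal model structure on simplicial sets.
\end{theorem}

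\begin{definition}[The $\infty$-category of a cubical set]
We write $\CC X$ for the $\infty$-category presented by $TX$, and call the maps inverted by $\CC$ \emph{categorical equivalences}. A \emph{marked cubical set} is a pair $(X,W)$, where $W$ is a set of edges containing the degenerate ones. Maps must preserve marked edges. We set $\CC(X,W)=\CC X[W^{-1}]$, and we write $X^\flat$ for $X$ with only the degenerate edges marked.
\end{definition}

The objects of $\CC X$ are the vertices of $X$, every morphism is a composite of edges, and the groupoid completion is $|X|$. The functor $\CC$ preserves coproducts, pushouts along monomorphisms, filtered colimits, and colimits of projectively cofibrant diagrams.

\begin{lemma}
\label{lemma:cubes}
For any map of cubical sets $Y\to X$, the canonical functor
\begin{equation}
\colim_{(\Box^k\to X)\in \Box/X}\CC(\Box^k\times_XY)\longrightarrow \CC Y
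\end{equation}
is an equivalence. In particular, $\CC X\simeq\colim_{\Box/X}\CC\Box^k$.
\end{lemma}
\begin{proof}
For $Z\to X$, consider the corresponding functor for $Z\times_XY\to Z$. As functors of $Z$, both sides preserve coproducts, pushouts along monomorphisms and sequential colimits. For the left side this holds because it extends to a colimit-preserving functor on presheaves of spaces. The two sides agree when $Z$ is a cube. The claim follows by induction on skeleta.
\end{proof}

\begin{lemma}
\label{lemma:cover}
Let $(X_j)_{j\in J}$ be a monotone family of cubical subsets of $X$, indexed by a poset. Assume that for each cube $x$ of $X$ there is a least index $j(x)$ with $x\in X_{j(x)}$. Then $\colim_J\CC X_j\simeq \CC X$. The same holds if $X$ is marked and the $X_j$ carry the induced markings.
\end{lemma}
\begin{proof}
The diagram is built by attaching, for each non-degenerate $k$-cube $x$, a cell $J(j(x),-)\times(\partial\Box^k\to\Box^k)$. Hence it is projectively cofibrant and its colimit is $X$. The marked version follows from the universal property of localization.
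\end{proof}

\begin{lemma}
\label{lemma:convex}
Let $h$ be a function from the vertices of $X$ to a poset, non-decreasing along edges. Let $X'\subseteq X$ consist of the cubes whose vertices are all sent to a given convex subset. Then $\CC X'\to\CC X$ is fully faithful.
\end{lemma}
\begin{proof}
A simplex of $TX$ is a chain in a cube, and it lies in the face spanned by its first and last vertices. So $TX'$ contains every simplex of $TX$ whose endpoints are in $X'$. The mapping space from $x$ to $y$ is computed from the necklaces of simplices joining $x$ to $y$ \cite{DS11}. By convexity, if $x,y\in X'$, all these necklaces lie in $TX'$.
\end{proof}

\subsection{Recognizing localizations}

In this subsection we isolate the formal part of our equivalences. A functor $\Psi:\mathcal A\to\mathcal E$ is called a \emph{localization} if $\mathcal A[W^{-1}]\to\mathcal E$ is an equivalence, where $W$ is the class of all morphisms inverted by $\Psi$.

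By Theorem \ref{th:DKLS}, $\CC:\cSet\to\Cat$ is a localization, and every functor between small $\infty$-categories is represented by a map of cubical sets. Hence the composite of $\CC$ with any reflection of $\Cat$ onto a full subcategory is also a localization.

\begin{lemma}
\label{lemma:recognition}
Let $\Phi:\mathcal B\to\mathcal E$ be a localization and $\Psi:\mathcal A\to\mathcal E$ a functor. Suppose given functors $U:\mathcal A\to\mathcal B$ and $R:\mathcal B\to\mathcal A$ with $\Phi U\simeq\Psi$ and $\Psi R\simeq\Phi$. If $RU$ is connected to the identity by a zigzag of natural transformations inverted by $\Psi$, then $\Psi$ is a localization.
\end{lemma}
\begin{proof}
Since $\Psi R\simeq\Phi$, the functor $R$ descends to $\bar R:\mathcal E\to\mathcal A[W^{-1}]$, and $\bar\Psi\bar R\simeq\id$ for the functor $\bar\Psi$ induced by $\Psi$. The composite $\bar R\bar\Psi$ is induced by $RU$, so it is also equivalent to the identity.
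\end{proof}

\begin{corollary}
\label{cor:marked_cubical}
The functor $\CC$ from marked cubical sets to $\Cat$ is a localization.
\end{corollary}
\begin{proof}
Choose a monomorphism $\Box^1\to K$ with $\CC K\simeq *$. Let $U(X,W)$ be obtained from $X$ by attaching a copy of $K$ along each edge in $W$, and let $RX=X^\flat$. Then $\CC U(X,W)\simeq\CC(X,W)$. Lemma \ref{lemma:recognition} applies with the zigzag
\[
(X,W)\longrightarrow (U(X,W),W)\longleftarrow U(X,W)^\flat,
\]
in which the degenerate edges are marked throughout.
\end{proof}

The equivalences constructed below are obtained by applying $\CC$ and colimits to strictly commutative diagrams of cubical sets. They are therefore natural in the diagram and in its indexing category.

\subsection{Digraphs}

A digraph is a set with a reflexive relation $\to$. The arrows $v\to v$ are called degenerate. We write $\otimes$ for the box product and $\times$ for the categorical product.

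\begin{notation}
Let $\vec I_\ell$ be the directed path $0\to1\to\dots\to\ell$, and put $Q^k=\vec I_1^{\,\otimes k}$. The $k$-cubes of $N_1G$ are the digraph maps $Q^k\to G$, and we set $\CC G=\CC N_1G$. A \emph{marked digraph} is a digraph with a set of arrows containing the degenerate ones. Its nerve is a marked cubical set, and $\CC$ is defined accordingly.
\end{notation}

\begin{remark}[Natural transformations]
\label{rem:homotopy}
Let $f,g:G\to H$ be digraph maps with $f(v)\to g(v)$ for all $v$. They define a map $G\otimes\vec I_1\to H$, hence a map $N_1G\otimes\Box^1\to N_1H$, hence a natural transformation $\CC f\to\CC g$. Its components are the arrows $f(v)\to g(v)$.

It is an equivalence if all these arrows are bidirected. Indeed, if $u\to v$ and $v\to u$, then the square with sides $u\to v\to u$ and $u\to u\to u$ shows that the composite is the identity. In the marked setting it is an equivalence if all these arrows are marked.
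\end{remark}

\begin{lemma}
\label{lemma:initial}
Let $f_0,\dots,f_r:G\to G$ be digraph maps fixing a vertex $x$. Suppose that $f_0$ is constant, $f_r=\id$, and $f_i(v)\to f_{i+1}(v)$ for all $i$ and $v$. Then $x$ is initial in $\CC G$.
\end{lemma}
\begin{proof}
We obtain a natural transformation $\alpha$ from the constant functor at $x$ to the identity, with $\alpha_x=\id_x$. By naturality, the identity of $\Map(x,y)$ is homotopic to the constant map at $\alpha_y$.
\end{proof}

\begin{lemma}
\label{lemma:lattice}
Let $G$ be a digraph whose vertices form a finite lattice $\Lambda$, with $u\leq v$ whenever $u\to v$. Assume that each map $v\mapsto v\wedge x$ is a digraph map, and that $v\wedge x\to v\wedge x'$ whenever $x'$ covers $x$. Then the canonical functor $\CC G\to\Lambda$ is an equivalence.
\end{lemma}
\begin{proof}
It suffices to show that $\Map(x,y)$ is contractible for $x\leq y$. By Lemma \ref{lemma:convex} we may compute it in the induced subdigraph on $[x,y]$. Choose a maximal chain $x=x_0<\dots<x_r=y$ and apply Lemma \ref{lemma:initial} to $f_i(v)=v\wedge x_i$.
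\end{proof}

\begin{example}
\label{ex:cube}
We have $\CC\vec I_\ell\simeq[\ell]$ and $\CC Q^k\simeq[1]^k$. Thus the tautological map $\Box^k\to N_1Q^k$ is a categorical equivalence.
\end{example}

\section{\bf Mapping spaces}
\label{sec:mapping}

In this section we express the mapping spaces of $\CC G$ in terms of digraphs.

\subsection{Digraphs of directed paths}

\begin{definition}[Directed path digraph]
Let $x$ be a vertex of $G$. The vertices of $\vec P(x)$ are the eventually constant sequences
\begin{equation}
x=\gamma(0)\to\gamma(1)\to\gamma(2)\to\cdots
\end{equation}
in $G$. There is an arrow $\gamma\to\gamma'$ if $\gamma(s)\to\gamma'(s)$ for all $s$. Taking the eventual value defines a digraph map $e:\vec P(x)\to G$, and we write $\vec P(x,y)$ for its fiber over $y$.
\end{definition}

\begin{theorem}
\label{th:mapping}
There is an equivalence $\Map_{\CC G}(x,y)\simeq N\vec P(x,y)$, natural in $(G,x,y)$. Consequently, the homotopy groups of this mapping space are the cubical homotopy groups $A_*(\vec P(x,y))$.
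\end{theorem}
\begin{proof}
Let $\vec P_\ell\subseteq\vec P(x)$ consist of the sequences that are constant from time $\ell$ on. Lemma \ref{lemma:initial}, applied to the maps that stop a path at time $i$, shows that the constant path is initial in each $\CC\vec P_\ell$. It is therefore initial in $\CC\vec P(x)$. So the left Kan extension of the constant functor $*$ along $e$ is
\begin{equation}
e_!(*)\simeq\Map_{\CC G}(x,-).
\end{equation}
We now compute this Kan extension one cube at a time. For $c:Q^k\to G$ put
\begin{equation}
Y_c=\Box^k\times_{N_1G}N_1\vec P(x),\qquad Y_{c,\ell}=\Box^k\times_{N_1G}N_1\vec P_\ell.
\end{equation}

We claim that the fiber $N_1\vec P(x,c(1,\dots,1))$ includes into $Y_c$ by a weak homotopy equivalence. By induction on $k$, it suffices to prove that $Y_{c'}\to Y_c$ is one, where $c'$ is the facet on which the last coordinate is $1$.

A $j$-cube of $Y_{c,\ell}$ is a pair $(f,d)$, where $f:[1]^j\to[1]^k$ is in $\Box$ and $d:Q^j\to\vec P_\ell$ satisfies $ed=cf$. Let $f'(u,t)$ be obtained from $f(u)$ by replacing its last coordinate by the maximum of that coordinate and $t$. This is a morphism of $\Box$. Define
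\begin{equation}
d'(u,t)(s)=\begin{cases}d(u)(s),&s\leq\ell,\\ cf'(u,t),&s>\ell.\end{cases}
\end{equation}
The assignment $(f,d)\mapsto(f',d')$ is a homotopy $Y_{c,\ell}\otimes\Box^1\to Y_{c,\ell+1}$. It starts at the inclusion, ends in $Y_{c',\ell+1}$, and is constant on $Y_{c',\ell}$. Passing to the colimit over $\ell$ proves the claim.

Let $\Phi_c:[1]^k\to\Spc$ be the left Kan extension of $*$ along $\CC Y_c\to[1]^k$. By Lemma \ref{lemma:convex}, $\Phi_c(a)$ is the homotopy type of the part of $Y_c$ over the face $[0,a]$. By the claim, this is $N\vec P(x,c(a))$. Hence the comparison maps $\Phi_{cf}\to f^*\Phi_c$ are equivalences for all $f$ in $\Box$. By Lemma \ref{lemma:cubes}, the $\Phi_c$ assemble into a functor $\Phi:\CC G\to\Spc$.

For any $\Psi:\CC G\to\Spc$, the same lemma gives
\begin{equation}
\Map(\Phi,\Psi)\simeq\lim_c\Map(\Phi_c,c^*\Psi)\simeq\lim_c\Map(*,\Psi|_{\CC Y_c})\simeq\Map(*,e^*\Psi).
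\end{equation}
Thus $\Phi\simeq e_!(*)$, and evaluating at $y$ gives the first assertion. The second follows from the isomorphism $A_*\cong\pi_*N$ of \cite{EIXYZ26}.
\end{proof}

\section{\bf Marked digraphs}
\label{sec:marked}

In this section we show that colimits of $\infty$-categories can be computed by marked digraphs. We then apply this to the diagram of cubes of a cubical set.

\subsection{Lax colimits}

\begin{definition}[Lax colimit]
Let $F$ be a diagram of marked digraphs indexed by a poset $P$, with structure maps $F_{pq}$. The vertices of $\int F$ are the pairs $(p,v)$ with $v\in F(p)$. Its arrows are
\begin{equation}
(p,v)\to(p,v')\ \text{ for } v\to v',\qquad (p,v)\to(q,F_{pq}v)\ \text{ for } p\leq q.
\end{equation}
An arrow of the first kind is marked if it is marked in $F(p)$. Every arrow of the second kind is marked. A cocone $F\to G$ induces a marked map $\int F\to G$.
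\end{definition}

\begin{proposition}
\label{prop:lax}
There is a natural equivalence $\CC(\int F)\simeq\colim_P\CC F$. It is compatible with the inclusions of the $F(p)$ and with the maps induced by cocones.
\end{proposition}
\begin{proof}
Let $U_p\subseteq\int F$ be the induced subdigraph on the pairs $(q,v)$ with $q\leq p$. A cube lies in $U_p$ exactly when its top vertex does. So Lemma \ref{lemma:cover} gives $\colim_P\CC U_p\simeq\CC(\int F)$.

The formula $r_p(q,v)=F_{qp}v$ defines a marked retraction $U_p\to F(p)$, strictly natural in $p$. The arrows $(q,v)\to(p,r_p(q,v))$ are marked, so $\CC r_p$ is an equivalence by Remark \ref{rem:homotopy}. The compatibilities hold strictly, since $r_p$ is the identity on $F(p)$ and commutes with the maps induced by a cocone.
\end{proof}

\subsection{The resolution by cubes}

In this subsection we replace the category of cubes of $X$ by a poset, using a standard subdivision.

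\begin{definition}[Poset of chains]
For a small category $I$, let $P(I)$ be the set of pairs $(S,f)$, where $S\subset\mathbb Z$ is finite and nonempty and $f:S\to I$ is a functor. Put $p\leq q$ if $q$ is a restriction of $p$. Then $\pi(S,f)=f(\min S)$ defines a functor $\pi:P(I)\to I$.
\end{definition}

\begin{lemma}
\label{lemma:cofinal}
Precomposition with $\pi$ does not change colimits in any $\infty$-category.
\end{lemma}
\begin{proof}
By \cite[Th.~4.1.3.1]{Lur09}, it suffices to show that each comma category $i/\pi\cong P(i/I)$ is weakly contractible. Given a finite subposet, choose an integer $s$ smaller than all those occurring in it. Let $p^+$ be the extension of $p$ that sends $s$ to the initial object $\id_i$. Then $p\mapsto p^+$ is monotone and $p\geq p^+\leq(\{s\},\id_i)$. So the inclusion of the subposet is nullhomotopic.
\end{proof}

\begin{definition}[Diagram of cubes]
\label{def:FX}
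For a marked cubical set $X$, put $P_X=P(\Box/X)$, and write $\pi(p):\Box^{k(p)}\to X$ for the cube assigned to $p$. Define $F_X(p)=Q^{k(p)}$, marking the arrows that $\pi(p)$ sends to marked edges. Set
\begin{equation}
RX=\textstyle\int F_X.
\end{equation}
If $X=N_1G$, the cubes $\pi(p)$ form a cocone $F_X\to G$. It induces a natural map $\varepsilon:RN_1G\to G$.
\end{definition}

Example \ref{ex:cube} and Lemmas \ref{lemma:cofinal} and \ref{lemma:cubes} give natural equivalences
\begin{equation}
\label{eq:resolution}
\colim_{P_X}\CC F_X\xleftarrow{\ \sim\ }\colim_{p\in P_X}\CC\Box^{k(p)}\xrightarrow{\ \sim\ }\CC X,
\end{equation}
where the cubes carry the markings pulled back from $X$. For $X=N_1G$, the composite is the functor induced by the cocone $F_X\to G$.

\begin{theorem}
\label{th:marked}
There is a natural equivalence $\CC RX\simeq\CC X$, which for $X=N_1G$ is induced by $\varepsilon$. The functor $\CC$ from marked digraphs to $\Cat$ is a localization.
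\end{theorem}
\begin{proof}
The first assertion combines Proposition \ref{prop:lax} with \eqref{eq:resolution}. The second follows from Corollary \ref{cor:marked_cubical} and Lemma \ref{lemma:recognition}, with $U=N_1$.
\end{proof}

\section{\bf Equivalence with stratified homotopy types}
\label{sec:stratified}

In this section we prove the main theorem. We place every marked arrow on a directed cycle without changing the $\infty$-category presented. After that, the marking can be forgotten.

\subsection{Layered \texorpdfstring{$\infty$}{infinity}-categories}

\begin{definition}[Layered $\infty$-category]
An $\infty$-category is \emph{layered} if all its endomorphisms are invertible. Such $\infty$-categories form a full subcategory $\Str\subseteq\Cat$. For any $\DD\in\Cat$, let $L\DD$ be its localization at the morphisms $x\to y$ for which some morphism $y\to x$ exists.
\end{definition}

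\begin{lemma}
The functor $L$ is a reflection of $\Cat$ onto $\Str$.
\end{lemma}
\begin{proof}
A functor to a layered $\infty$-category inverts each such morphism, because its composites in both orders with a returning morphism become invertible. The functor from $\DD$ to its poset reflection therefore factors through $L\DD$. An endomorphism in $L\DD$ is a composite of morphisms of $\DD$ and formal inverses, and all of them lie over one element of this poset. Hence all of them are invertible.
\end{proof}

\begin{definition}[Stratified homotopy type of a digraph]
We put $\SS G=L\CC G$. Equivalently, $\SS G$ is the localization of $\CC G$ at the arrows lying on directed cycles.
\end{definition}

\begin{remark}[Strata]
The poset reflection of $\SS G$ is the poset of strong components of $G$. The fiber over a component $H$ is $NH$. To see this, present $\SS G$ by attaching copies of $K$ to $N_1G$ as in Corollary \ref{cor:marked_cubical}, and apply Lemma \ref{lemma:convex}.
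\end{remark}

\subsection{Gluing at a vertex}

In this subsection we show that the cubes passing from one summand of a one-way wedge into the other contribute nothing new.

\begin{definition}[Edgewise subdivision]
Let $D^k\subseteq Q^k\times Q^k$ be the induced subdigraph on the pairs $(b,a)$ with $b\leq a$. The map $(b,a)\mapsto a+b$ identifies its vertices with $[2]^k$. Morphisms of $\Box$ act on both coordinates, so $D^\bullet$ is a cocubical digraph, and the diagonal $Q^\bullet\to D^\bullet$ is a cocubical map. Let
\begin{equation}
\Sd^k\cong(\Box^1\sqcup_{\Box^0}\Box^1)^{\otimes k}
\end{equation}
be the cubical subset of $N_1D^k$ generated by the unit cubes of $[2]^k$.
\end{definition}

Each coface, codegeneracy or coconnection sends a unit cube into a unit cube by a morphism of $\Box$. Thus $\Sd^\bullet\subseteq N_1D^\bullet$ is a cocubical subobject. By Lemma \ref{lemma:lattice} we have $\CC D^k\simeq[2]^k$. Since also $\CC\Sd^k\simeq[2]^k$, the inclusion $\Sd^k\subseteq N_1D^k$ is a categorical equivalence.

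We will use the following property. If a unit cube has bottom vertex $(b_0,a_0)$ and top vertex $(b_1,a_1)$, then
\begin{equation}
\label{eq:unit_cube}
b_1\leq a_0.
\end{equation}
Indeed, in a coordinate running from $0$ to $1$ we have $b=0$ throughout, and in a coordinate running from $1$ to $2$ we have $a=1$ throughout.

\begin{proposition}
\label{prop:wedge}
Let $G$ be the union of subdigraphs $A$ and $B$ with $A\cap B=\{z\}$. Assume that no non-degenerate arrow of $B$ ends at $z$, or that none starts at $z$. Then
\begin{equation}
i:N_1A\cup N_1B\longrightarrow N_1G
\end{equation}
is a categorical equivalence.
\end{proposition}
\begin{proof}
The two cases are exchanged by passing to opposite digraphs, so assume the first. Put $Y=N_1A\cup N_1B$ and $B^\circ=B\setminus\{z\}$. An arrow starting in $B^\circ$ ends in $B^\circ$, and an arrow ending in $B^\circ$ starts in $B$. Let $\rho:G\to A$ be the retraction collapsing $B$ to $z$. For a cube $c:Q^k\to G$ define
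\begin{equation}
\tilde c(b,a)=\begin{cases}c(b),&c(b)\in B^\circ,\\ \rho c(a),&c(b)\notin B^\circ.\end{cases}
\end{equation}

We check that $\tilde c:D^k\to G$ is a digraph map. Take an arrow $(b,a)\to(b',a')$. There is nothing to check unless $c(b)\notin B^\circ$ and $c(b')\in B^\circ$. In that case $c(b)=z$. Since $a'\geq b'$, we have $c(a')\in B^\circ$, so $c(a)\in B$. Hence $\tilde c(b,a)=z=c(b)$, and $c(b)\to c(b')$ is the required arrow.

The construction is natural with respect to $\Box$ and has three further properties.
\begin{enumerate}
\item The restriction of $\tilde c$ to the diagonal is $c$.
\item If $c$ lies in $A$, or in $B$, then so does $\tilde c$.
\item The map $N_1\tilde c$ sends $\Sd^k$ into $Y$.
\end{enumerate}
The first two are immediate. For the third, consider a unit cube. If $c(b_1)\notin B^\circ$, then $c(b)\notin B^\circ$ at all its vertices, so its image lies in $A$. If $c(b_1)\in B^\circ$, then \eqref{eq:unit_cube} gives $c(a)\in B^\circ$ at all its vertices, so its image lies in $B$.

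For a cubical subset $Z\subseteq N_1G$, Lemma \ref{lemma:cubes} and (3) now give a functor
\begin{equation}
r_Z:\ \CC Z\simeq\colim_{\Box/Z}\CC\Box^k\longrightarrow\colim_{\Box/Z}\CC D^k\xleftarrow{\ \sim\ }\colim_{\Box/Z}\CC\Sd^k\longrightarrow\CC Y,
\end{equation}
natural in $Z$. Put $r=r_{N_1G}$. After composition with $\CC i$, the last arrow extends over $\colim\CC D^k$ by the maps $\tilde c$. So (1) gives $\CC i\circ r\simeq\id$.

For $Z=Y$, property (2) provides such an extension with values in $\CC Y$. Hence $r\circ\CC i\simeq r_Y\simeq\id$.
\end{proof}

\subsection{Attaching directed cycles}

\begin{definition}[Arc]
To \emph{attach an arc} to $G$ from $v$ to $u$ is to add two vertices $w_1,w_2$ and arrows $v\to w_1\to w_2\to u$. We allow $u=v$.
\end{definition}

\begin{proposition}
\label{prop:arcs}
Let $G'$ be obtained from $G$ by attaching a set of arcs. Let $Y$ be obtained from $N_1G$ by attaching a copy of $N_1\vec I_3$ along its two endpoints for each arc. Then $Y\to N_1G'$ is a categorical equivalence.
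\end{proposition}
\begin{proof}
Let $\Gamma$ be the free group on the set of arcs. Label the middle arrow $w_1\to w_2$ of each arc by the corresponding generator, and label every other arrow by $1$.

Two paths of length two with the same endpoints have the same product of labels. Indeed, such a path contains at most one middle arrow. If it contains $w_1\to w_2$, then its endpoints are distinct, and it starts at $w_1$ or ends at $w_2$. The middle arrow is the only non-degenerate arrow leaving $w_1$ and the only one entering $w_2$. So the other path contains it too.

The labels define a covering digraph $\tilde G$ with vertex set $V(G')\times\Gamma$. By the previous paragraph, each cube of $G'$ has a unique lift with a prescribed bottom vertex. Thus $\Gamma$ acts freely on $N_1\tilde G$, with quotient $N_1G'$.

The digraph $\tilde G$ consists of copies of $G$ indexed by the vertices of the Cayley tree of $\Gamma$, joined by arcs indexed by its edges. Let $\tilde Y\subseteq N_1\tilde G$ be the union of the nerves of these copies and arcs. Then $\tilde Y/\Gamma=Y$. A cubical set with a free action is projectively cofibrant, so it suffices to prove that $\tilde Y\to N_1\tilde G$ is a categorical equivalence.

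By passing to a filtered colimit, we may restrict to the part $H$ of $\tilde G$ over a finite subtree. We use induction on its number of edges, the case of no edges being trivial. Removing an edge writes $H$ as two disjoint parts $A$ and $B$, joined by one arc from $A$ to $B$. Apply Proposition \ref{prop:wedge} first at the end of this arc and then at its beginning. It shows that
\[
N_1A\cup N_1\vec I_3\cup N_1B\longrightarrow N_1H
\]
is a categorical equivalence. The induction hypothesis for $A$ and $B$ completes the proof.
\end{proof}

\begin{proposition}
\label{prop:E}
There is an endofunctor $E^\infty$ of marked digraphs, with a natural inclusion $G\subseteq E^\infty G$, such that:
\begin{enumerate}
\item the functor $\CC G\to\CC E^\infty G$ is an equivalence;
\item every marked arrow of $E^\infty G$ lies on a directed cycle;
\item every marked map $G\to H^\flat$ extends uniquely to $E^\infty G$.
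\end{enumerate}
\end{proposition}
\begin{proof}
Let $W$ be the set of marked arrows of $G$, including the degenerate ones. For each $u\to v$ in $W$ attach an arc from $v$ to $u$, and mark its arrows. Call the result $G'$. Let $C$ be the directed $4$-cycle with all arrows marked. Each element of $W$ and its arc define a map $C\to G'$. Let $EG$ be the lax colimit of the span
\begin{equation}
G'\longleftarrow\coprod_W C\longrightarrow\coprod_W *.
\end{equation}
It depends functorially on $G$ and contains $G$.

The cycle $C$ is obtained by attaching an arc to a marked copy of $\vec I_1$, which presents the point. Applying Proposition \ref{prop:arcs} to both $G'$ and $C$ gives
\begin{equation}
\CC G'\simeq\CC G\sqcup_{\coprod_W*}\coprod_W\CC C.
\end{equation}
By Proposition \ref{prop:lax}, $\CC EG$ is the pushout of $\CC G'$ along $\coprod_W\CC C\to\coprod_W*$. So $\CC G\to\CC EG$ is an equivalence.

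Every marked arrow of $G$ lies on a directed cycle in $EG$. A marked map $G\to H^\flat$ collapses each $u\to v$ in $W$ to a vertex. It extends to $EG$ by sending all the new vertices belonging to that arrow to the same vertex. The extension is unique, since those vertices are connected to $u$ by marked arrows.

Let $E^\infty G$ be the union of $G\subseteq EG\subseteq E^2G\subseteq\cdots$. The functors $N_1$ and $\CC$ preserve this union, and (1)--(3) follow.
\end{proof}

\subsection{The main result}

\begin{theorem}
\label{th:stratified}
The functor $\SS:\DGra\to\Str$ is a localization.
\end{theorem}
\begin{proof}
For a cubical set $X$, let $R'X$ be the digraph underlying $E^\infty R(X^\flat)$, with the marking forgotten. By Proposition \ref{prop:E}(2), the marked arrows are already invertible in $\SS R'X$. Together with Proposition \ref{prop:E}(1) and Theorem \ref{th:marked}, this gives natural equivalences
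\begin{equation}
\label{eq:main}
\SS R'X\simeq L\CC\big(E^\infty R(X^\flat)\big)\simeq L\CC R(X^\flat)\simeq L\CC X.
\end{equation}

For a digraph $G$, Proposition \ref{prop:E}(3) extends $\varepsilon:R(N_1G^\flat)\to G^\flat$ to a map $\varepsilon':R'N_1G\to G$. Uniqueness of the extension makes $\varepsilon'$ natural in $G$. By Theorem \ref{th:marked}, $\SS\varepsilon'$ is the equivalence \eqref{eq:main} for $X=N_1G$.

Since $L\CC:\cSet\to\Str$ is a localization, Lemma \ref{lemma:recognition} applies to $N_1$ and $R'$.
\end{proof}

\begin{corollary}[{\cite{EIXYZ26}}]
The functor $N:\DGra\to\Spc$ is a localization.
\end{corollary}
\begin{proof}
Apply groupoid completion to \eqref{eq:main} and use Lemma \ref{lemma:recognition} again.
\end{proof}

\section{\bf Truncated \texorpdfstring{$\infty$}{infinity}-categories}
\label{sec:truncated}

In this section we work with $\CC G$ itself, with no arrows formally inverted. We replace the marked arrows of a lax colimit by bidirected ones, in a way that controls all cubes up to a prescribed dimension.

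\subsection{Cubes of large dimension}

Fix $n\geq0$. The reflection $\tau_n:\Cat\to\Cat_{\leq n}$ replaces each mapping space by its $n$-truncation, and the mapping spaces of $\Cat_{\leq n}$ are $(n+1)$-truncated \cite[\S6.1]{GH15}.

\begin{lemma}
\label{lemma:skeleton}
If $Y\subseteq X$ contains all cubes of dimension at most $n+2$, then $\tau_n\CC Y\simeq\tau_n\CC X$.
\end{lemma}
\begin{proof}
It suffices to treat $\partial\Box^k\subset\Box^k$ for $k\geq n+3$. Write $0$ and $1$ for the extreme vertices of the cube. By Lemma \ref{lemma:convex}, the inclusion changes only the mapping space from $0$ to $1$.

In the rigidification of $T\Box^k$, this space is the nerve of the poset of chains from $0$ to $1$ \cite{DS11}. The simplices of $T\partial\Box^k$ are the chains that do not contain both $0$ and $1$. Its mapping space is therefore the nerve of the subposet obtained by deleting the chain $\{0,1\}$. This is the subdivided order complex of $[1]^k\setminus\{0,1\}$, a sphere of dimension $k-2>n$. Its $n$-truncation is a point.
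\end{proof}

\subsection{Hamming colimits}

\begin{definition}[Hamming colimit]
Let $F:P\to\DGra$ be a diagram over a poset, and let $M\geq1$. A vertex of $H_MF$ is a pair $(\mathbf p,v)$, where $\mathbf p\in P^M$ has pairwise comparable entries and $v\in F(\min\mathbf p)$. There are two kinds of arrows.
\begin{enumerate}
\item There is an arrow $(\mathbf p,v)\to(\mathbf p,v')$ if $v\to v'$.
\item There are arrows in both directions between $(\mathbf p,v)$ and $(\mathbf p',v')$ if the following conditions hold. The tuples differ in at most one position, their entries together form a chain with least element $r$, and $v,v'$ are images of one vertex of $F(r)$.
\end{enumerate}
This construction is functorial in $(P,F)$. Constant tuples give inclusions $F(p)\to H_MF$, and a cocone $F\to G$ induces a map $H_MF\to G$.
\end{definition}

\begin{lemma}
\label{lemma:connectivity}
Let $P$ be a poset with a least element. Let $K_M(P)$ be the simplicial complex whose simplices are the partial functions from $\{1,\dots,M\}$ to $P$ with nonempty, totally ordered image. Then $K_M(P)$ is $(M-2)$-connected.
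\end{lemma}
\begin{proof}
For $M=1$ the complex is nonempty. Let $M>1$ and let $p$ be the least element. Deleting the vertices $(M,q)$ with $q\neq p$ leaves a cone with apex $(M,p)$. No two deleted vertices are adjacent. The link of $(M,q)$ is $K_{M-1}(P_q)$, where $P_q$ consists of the elements comparable with $q$ and has least element $p$. Hence
\[
K_M(P)\simeq\bigvee_{q\neq p}\Sigma K_{M-1}(P_q),
\]
and the claim follows by induction.
\end{proof}

\begin{proposition}
\label{prop:hamming}
If $M>(n+2)2^{n+1}$, there is a natural equivalence
\begin{equation}
\tau_n\CC H_MF\simeq\tau_n\colim_P\CC F.
\end{equation}
It is compatible with the inclusions of the $F(p)$ and with the maps induced by cocones.
\end{proposition}
\begin{proof}
Let $J$ be the poset of partial functions $\sigma$ from $\{1,\dots,M\}$ to $P$ with nonempty, totally ordered image, ordered by reverse inclusion. Let $U_\sigma\subseteq H_MF$ be the induced subdigraph on the vertices whose tuple extends $\sigma$, and put $Y=\bigcup_\sigma N_1U_\sigma$.

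A cube of dimension at most $n+2$ has fewer than $M$ edges, and each edge changes at most one position of the tuple. So some position is constant on the cube, and the cube lies in $Y$. For any cube of $Y$, the set of all its constant positions determines the least $\sigma\in J$ such that the cube lies in $U_\sigma$. Lemmas \ref{lemma:skeleton} and \ref{lemma:cover} give
\begin{equation}
\tau_n\CC H_MF\simeq\tau_n\colim_J\CC U_\sigma.
\end{equation}

Next, write $s=\min\sigma$ for the least value of $\sigma$. Sending $(\mathbf p,v)$ to the image of $v$ in $F(s)$ defines a digraph map $r_\sigma:U_\sigma\to F(s)$, natural in $\sigma$. It has a section $i_\sigma$, which fills all free positions with $s$.

For a free position $m$, let $\rho_m:U_\sigma\to U_\sigma$ replace the $m$-th entry by $s$ and send $v$ to its image at the new minimum. Since $s$ already occurs in the tuple, chains remain chains and the minimum does not decrease. It follows that $\rho_m$ preserves both kinds of arrows. Moreover, each vertex is joined to its image by an arrow of the second kind. By Remark \ref{rem:homotopy}, $\CC\rho_m\simeq\id$. The composite of the $\rho_m$ over all free positions is $i_\sigma r_\sigma$, so $\CC r_\sigma$ is an equivalence.

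It remains to compare the colimit of $\CC F$ over $P$ with that of its restriction along $\min:J\to P$. For $\DD\in\Cat_{\leq n}$, consider the presheaf $\Phi(p)=\Map(\CC F(p),\DD)$, whose values are $(n+1)$-truncated. The spaces of maps from the two colimits to $\DD$ are $\Map(*,\Phi)$ and $\Map(\Theta,\Phi)$, where
\begin{equation}
\Theta(p)=\big|\{\sigma\in J\mid\min\sigma\geq p\}\big|\simeq K_M(P_{\geq p}).
\end{equation}
By Lemma \ref{lemma:connectivity}, each $\Theta(p)$ is $(n+1)$-connected. So the two spaces agree. The compatibilities hold because they hold strictly for the maps $r_\sigma$.
\end{proof}

\subsection{Localization and realization}

For each $n$ choose an integer $M(n)>(n+2)2^{n+1}$. For a cubical set $X$ put $R_nX=H_{M(n)}F_X$, where $F_X$ is the diagram of Definition \ref{def:FX} with its markings forgotten. Proposition \ref{prop:hamming} and \eqref{eq:resolution} give a natural equivalence
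\begin{equation}
\label{eq:truncated}
\tau_n\CC R_nX\simeq\tau_n\CC X.
\end{equation}
For $X=N_1G$ it is induced by the natural map $\varepsilon:R_nN_1G\to G$ coming from the cocone $F_X\to G$.

\begin{theorem}
\label{th:truncated}
For every $n\geq0$, the functor $\tau_n\CC:\DGra\to\Cat_{\leq n}$ is a localization. It inverts a map $f:G\to H$ exactly when $\CC f$ is essentially surjective and every map $\vec P(x,y)\to\vec P(fx,fy)$ induces isomorphisms on $A_i$ for $i\leq n$, at all basepoints, and a bijection on components.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lemma:recognition} to $N_1$ and $R_n$, using \eqref{eq:truncated}. The description of the inverted maps follows from Theorem \ref{th:mapping}.
\end{proof}

The digraph $R_nX$ may have unwanted homotopy above degree $n$. Iterating the construction removes it.

\begin{theorem}
\label{th:realization}
Every $\DD\in\Cat_{\leq n}$ is equivalent to $\CC G$ for some digraph $G$.
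\end{theorem}
\begin{proof}
Choose a cubical set $X$ with $\CC X\simeq\DD$, fibrant in the model structure of Theorem \ref{th:DKLS}. We construct digraphs $G_n\subseteq G_{n+1}\subseteq\cdots$ and compatible functors $\varphi_m:\CC G_m\to\DD$ such that $\tau_m\varphi_m$ is an equivalence. Take $G_n=R_nX$, with $\varphi_n$ given by \eqref{eq:truncated}.

Given $G_m$, represent $\varphi_m$ by a cubical map $f:N_1G_m\to X$. Let $G_{m+1}$ be the result of applying $H_{M(m+1)}$ to the span
\begin{equation}
G_m\xleftarrow{\ \varepsilon\ }R_{m+1}N_1G_m\xrightarrow{\ R_{m+1}f\ }R_{m+1}X.
\end{equation}
The left leg is inverted by $\tau_{m+1}\CC$. So Proposition \ref{prop:hamming} and \eqref{eq:truncated} give
\[
\tau_{m+1}\CC G_{m+1}\simeq\tau_{m+1}\CC R_{m+1}X\simeq\DD.
\]
This defines $\varphi_{m+1}$. By naturality of \eqref{eq:truncated}, it restricts to $\varphi_m$.

For $G=\bigcup_mG_m$ we obtain a functor $\CC G\simeq\colim_m\CC G_m\to\DD$ that is inverted by every $\tau_m$. It is essentially surjective and induces isomorphisms on all homotopy groups of mapping spaces. Hence it is an equivalence.
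\end{proof}

\begin{remark}[The remaining question]
\label{rem:open}
The integer $M(n)$ grows with $n$, so the argument does not show that $\CC:\DGra\to\Cat$ is a localization. By Theorem \ref{th:mapping}, a first test is whether $S^2$ is the nerve of $\vec P(x,y)$ for some digraph and some pair of vertices. We do not know the answer. An undirected graph $G$ has $\CC G\simeq NG$, so by \cite{IX26} undirected graphs do not even suffice to present all $\infty$-groupoids.
\end{remark}

\end{document}
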